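\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\title{Bruhat--Tits Models that Exist Only \'Etale-Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

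\begin{document}
\maketitle

\section{Introduction}

Let $x_1,\dots,x_n$ be part of a regular system of parameters of a regular local ring $R$, and let $G$ be a reductive group over the fraction field $F$. Suppose that $G$ is split by a finite \'etale $R$-algebra and has good reduction at the height-one primes not dividing $x_1\cdots x_n$. A \emph{model of full rank} for $G$ is a smooth affine group $R$-scheme with generic fiber $G$ whose geometric closed fiber contains a torus of dimension $\operatorname{rank}G$. We study the \emph{existence question}: does $G$ have such a model? When $\dim R=1$, the parahoric group schemes of Bruhat and Tits \cite{BT} give a positive answer.

\medskip

We will show that the answer is negative from dimension three on. For every $q\ge3$, there is a central division algebra $\Delta$ of degree $q$ over the fraction field of a three-dimensional $R$ such that $\GL_1(\Delta)$, $\SL_1(\Delta)$ and $\PGL_1(\Delta)$ satisfy the hypotheses and have no model of full rank, see Theorem~\ref{TH:three}. They do have parahoric models over the henselization of $R$ at every prime. Counterexamples of types $B$, $D$ and $E_6$ are given in Section~\ref{sec:other}.

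We also identify the obstruction. Over any regular local ring, a central simple algebra of degree $N$ whose groups have a model of full rank gives rise to an $N\times n$ array with symmetries prescribed by the ramification. Up to extensions of $R$ that preserve the ramification data, this is the only obstruction, see Theorem~\ref{TH:criterion}. Orthogonal arrays arise in this way, and so the existence question contains open problems of combinatorics. For each $q\geq 2$, there is a division algebra of degree $q^2$ whose groups have a model of full rank if and only if there is a projective plane of order $q$, see Theorem~\ref{TH:planes}.

On the positive side, $\GL_1(\Delta)$ has a parahoric model when $n\le2$ or $R$ is henselian, and $\GL_r(\Delta)$ always has one for large $r$, see Theorem~\ref{TH:positive}. This holds with no assumption on the characteristic or the residue field.

\medskip

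The question comes from the attempt to extend the theory of reductive group schemes over regular local rings to groups with bad reduction. The central problems of that theory are the Grothendieck--Serre conjecture, for which see \cite{FP,Liu}, and the purity question of Colliot-Th\'el\`ene and Sansuc \cite[Question~6.4]{CTS}. Bayer-Fluckiger and First \cite{BF} proposed a version of the former for Bruhat--Tits group schemes over semilocal Dedekind domains. It was examined for automorphism groups of hereditary orders by Bayer-Fluckiger, First and Huruguen \cite{BFH}, and for simply connected groups by Zidani \cite{Zi}. In higher dimension, Balaji and Pandey \cite{BP} construct Bruhat--Tits group schemes for split groups, and Gille \cite{Gi} studies loop group schemes on the complement of $x_1\cdots x_n=0$ for henselian $R$. The existence question is the counterpart of purity in this setting. We return to this comparison in Section~\ref{sec:discussion}.

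\section{Parahoric Orders}\label{sec:orders}

In this section, $R$, $F$ and $x_1,\dots,x_n$ are as above, and $x=x_1\cdots x_n$. For $I\subseteq[n]:=\{1,\dots,n\}$, put $\p_I=(x_i: i\in I)$ and $R_I=R/\p_I$, and let $F_I$ be the fraction field of $R_I$. Strict henselization is indicated by $\sh$, and $\otimes$ means $\otimes_R$. For $u\in\Z^n$, we write $x^u=\prod x_i^{u_i}$. Ceilings and inequalities of vectors are taken coordinatewise. Modules are finitely generated left modules.

An \emph{array} with $N\ge 1$ rows is a family $s_1,\dots,s_N\in(\Q/\Z)^n$. We identify it with its counting function $m:(\Q/\Z)^n\to\Z_{\ge0}$. For any finitely supported function $m$ on $(\Q/\Z)^n$, we write $|m|$ for the sum of its values, and $m_I$ for its push-forward to $(\Q/\Z)^I$. Lifting the rows to $\Q^n$, we define the \emph{standard order} of the array to be
\[
\big(x^{\lceil s_b-s_a\rceil}R\big)_{a,b}\subseteq \M_N(F).
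\]
Other lifts give conjugate orders. An $R$-order $\Lambda$ in a central simple $F$-algebra is \emph{parahoric} if $\Lambda\otimes R^\sh$ is isomorphic to a standard $R^\sh$-order. For $n=\dim R=1$, the standard orders are the usual block triangular hereditary orders. In general, their unit groups are the $\GL_N$ case of the parahoric group schemes of \cite{BP}.

If $\Lambda$ is parahoric, then $\GL_1(\Lambda)$, $\SL_1(\Lambda)$ and $\PGL_1(\Lambda)$ are models of full rank. Indeed, over $R^\sh$ they contain the diagonal tori. The first and the third are the non-vanishing loci of the reduced norm in an affine and a projective space. The second is the kernel of the reduced norm, which is a smooth homomorphism because it is smooth on the diagonal torus.

Call $\alpha\in\Br F$ \emph{admissible} if it is split by a nonzero finite \'etale $R$-algebra and lies in $\Br R_\p$ for every height-one prime $\p\not\ni x$.

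\begin{thm}\label{TH:positive}
Let $\Delta$ be a central division $F$-algebra with admissible class.
\begin{enumerate}
\item[(i)] $\M_r(\Delta)$ contains a parahoric order for all sufficiently large $r$.
\item[(ii)] If $n\le2$, or if $R$ is henselian, then $\Delta$ contains a parahoric order.
\end{enumerate}
\end{thm}

Let $\alpha$ be admissible. Choose a connected Galois \'etale $R$-algebra $L$ splitting $\alpha$, with group $\Gamma$ and fraction field $E$. If $\q$ is a height-one prime of $L$ with stabilizer $\Gamma_\q$, then the valuation at $\q$ induces
\[
\mathrm H^2(\Gamma,E^\times)\to \mathrm H^2(\Gamma_\q,\Z)=\Hom(\Gamma_\q,\Q/\Z).
\]
The image of $\alpha$ is its usual residue at $\q\cap R$; see \cite[XII, \S3]{Se}. It vanishes if $x\notin\q$. Residues commute with extensions of discrete valuation rings of ramification index one. If $x_i\in\q$, then $\Gamma_\q$ is the Galois group of $L/\q$ over $R_{\{i\}}$, so the residue is a character
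\[
\chi_i:\pi_1(R_{\{i\}})\to\Q/\Z .
\]
Let $H_I\subseteq(\Q/\Z)^I$ be the image of $\pi_1(R_I)$ under $(\chi_i)_{i\in I}$. An array $m$ is \emph{balanced} if, for every $I$, the function $m_I$ is invariant under translation by $H_I$. The integers $|m|$, with $m$ balanced, form a semigroup under addition, denoted $\cN(\alpha)$.

A flat local homomorphism $R\to R'$ of regular local rings is a \emph{neutral extension} if $x_1,\dots,x_n$ remain part of a regular system of parameters and each $F_I$ is algebraically closed in $F'_I$. In this case, the maps $\pi_1(R'_I)\to\pi_1(R_I)$ are onto, so the groups $H_I$ and the semigroup $\cN(\alpha)$ do not change. (We will see below that $\alpha$ comes from $\Br R[1/x]$, so it stays admissible.) Composites of neutral extensions are neutral. If a smooth $R$-scheme has geometrically connected fibers, then its local ring at any point of the closed fiber is a neutral extension of $R$.

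\begin{thm}\label{TH:criterion}
Let $\alpha\in\Br F$ be admissible and let $N\geq 1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] There is a balanced array with $N$ rows.
\item[(b)] After a neutral extension, $\alpha$ is the class of an algebra of degree $N$ containing a parahoric order.
\item[(c)] After a neutral extension, $\alpha$ is the class of an algebra $A$ of degree $N$ such that one of $\GL_1(A)$, $\SL_1(A)$, $\PGL_1(A)$ has a model of full rank.
\item[(d)] After a neutral extension, $\alpha$ is split by a finite \'etale algebra of rank $N$.
\end{enumerate}
Moreover, there is a single neutral extension $R'$, essentially smooth over $R$ and of the same dimension, which serves in {\rm(b)} for all $N\in\cN(\alpha)$. The index of $\alpha_{F'}$ is $\gcd\cN(\alpha)$.
\end{thm}

Both proofs use projective modules over one large parahoric order $\Omega$, which we construct first.

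\subsection{Preliminary Results}\label{subsec:prelim}

Keep $\alpha$, $L$, $E$ and $\Gamma$ as above. Since $L$ is a regular semilocal domain, it is factorial, and $E^\times/L[1/x]^\times=\Div L[1/x]$. By Shapiro's lemma and the vanishing of the residues away from $x$, the class $\alpha$ dies in $\mathrm H^2(\Gamma,\Div L[1/x])$. It is therefore represented by a normalized cocycle $c$ with values in $L[1/x]^\times$. Let
\[
B=\bigoplus_{g\in\Gamma}Ez_g,\qquad z_ga=g(a)z_g,\qquad z_gz_h=c_{g,h}z_{gh}
\]
be the corresponding crossed product. Put $\theta_g=|\Gamma|^{-1}\sum_h\dv c_{g,h}$. This is a $\Q$-divisor on $\Spec L$ supported on $x=0$. The cocycle identity gives
\begin{equation}\label{EQ:theta}
\dv c_{g,h}=\theta_g+g\theta_h-\theta_{gh}.
\end{equation}
In particular, for a height-one prime $\q\ni x_i$ and $g\in\Gamma_\q$, the coefficient of $\theta_g$ at $\q$ is $\chi_i(g)$ modulo $\Z$.

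Fix a positive multiple $e$ of $|\Gamma|$. Let $\Xi_I=(\frac1e\Z/\Z)^I$ and $\Xi=\Xi_{[n]}$, and let $W\subseteq(\frac1e\Z)^n$ be a set of representatives for $\Xi$. For $u\in(\frac1e\Z)^n$, define the $R$-lattice
\[
B_u=\Big\{\sum_g a_gz_g \;:\; a_g=0\ \text{ or }\ \dv a_g+\theta_g\ge\sum_iu_i\dv x_i\Big\}.
\]
By \eqref{EQ:theta}, we have $B_uB_{u'}\subseteq B_{u+u'}$. Put
\[
\Omega(u)=(B_{u+w'-w})_{w,w'\in W}\subseteq \M_{e^n}(B),\qquad \Omega=\Omega(0).
\]
Then $\Omega$ is an order, and each $\Omega(u)$ is an $\Omega$-bimodule.

Fix $R$-algebra homomorphisms $L\to R^\sh\to R_{\p_I}^\sh$. In the next lemma, $(O,I)$ stands either for $(R^\sh,[n])$ or for $(R^\sh_{\p_I},I)$. In both cases, the $x_i$ with $i\in I$ are part of a regular system of parameters of $O$ and the others are units. We therefore keep only the $I$-coordinates of exponents.

\begin{lem}\label{LM:Omega}
The order $\Omega$ is parahoric. There are $\Omega\otimes O$-modules $V_u$, for $u\in(\frac1e\Z)^I$, compatible with base change along $R^\sh\to R^\sh_{\p_I}$, with the following properties.
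\begin{enumerate}
\item[(i)] Up to isomorphism, the indecomposable projective $\Omega\otimes O$-modules are the $V_u$, one for each class in $\Xi_I$. Moreover,
\[
\Hom(V_u,V_{u'})=x^{\lceil u'-u\rceil}O,\qquad \Omega(u')V_u=V_{u+u'} .
\]
\item[(ii)] An $\Omega\otimes O$-module which is free over $O$ is projective.
\item[(iii)] Let $O=R^\sh_{\p_I}$, and let $\gamma\in\operatorname{Gal}(F_I^{\mathrm{sep}}/F_I)$ act on $O$. There is $h\in H_I$ such that the twist of $V_u$ by $\gamma$ is isomorphic to $V_{u-h}$ for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The primitive idempotents $\varepsilon_\tau$ of $L\otimes O$ are indexed by the $R$-algebra homomorphisms $\tau:L\to O$, and $\varepsilon_\tau z_g=z_g\varepsilon_{\tau g}$. Let $\theta_g(\tau)\in(\frac1e\Z)^I$ be the vector of coefficients of the pull-back of $\theta_g$ along $\tau$. Let $v:O[1/x]^\times\to\Z^I$ be the vector of $x_i$-adic valuations. For $a\in O[1/x]^\times$, call $a\varepsilon_\tau z_g$ a \emph{monomial} of \emph{weight} $v(a)+\theta_g(\tau)$. The monomials form a connected groupoid with identities $\varepsilon_\tau$, and the weight is additive by \eqref{EQ:theta}. The lattice $B_u\otimes O$ is spanned by the monomials of weight $\ge u$.

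Let $\tau_0:L\to O$ be the fixed homomorphism. For each $\tau$, choose a monomial $f_\tau=\varepsilon_\tau f_\tau\varepsilon_{\tau_0}$, and let $s_\tau$ be its weight. The monomials $f_\tau f_\rho^{-1}$ are matrix units, and
\[
B_u\otimes O=\bigoplus_{\tau,\rho}x^{\lceil u+s_\rho-s_\tau\rceil}O\cdot f_\tau f_\rho^{-1}.
\]
For a pair $a=(w,\tau)$, put $s_a=w+s_\tau$. Then $\Omega(u)\otimes O=(x^{\lceil u+s_b-s_a\rceil}O)_{a,b}$. In particular, $\Omega\otimes O$ is a standard order. Define the module of column vectors
\[
V_u=\bigoplus_{w\in W}(B_{u-w}\otimes O)\varepsilon_{\tau_0}=\bigoplus_a x^{\lceil u-s_a\rceil}O .
\]
The $b$-th column of $\Omega(u')\otimes O$ is $V_{u'+s_b}$. We also have $V_{u+k}=x^kV_u$ for $k\in\Z^I$, and every class in $\Xi_I$ contains some $s_b$. Thus the $V_u$ are, up to isomorphism, the columns of $\Omega\otimes O$, and the two formulas follow. The first formula shows that $V_u$ is indecomposable, and that $V_u\cong V_{u'}$ only if $u-u'\in\Z^I$. Since $O$ is henselian, the Krull--Schmidt theorem completes the proof of (i).

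(ii) The regular local ring $\tilde O=O[x_i^{1/e}:i\in I]$ is graded by $\Xi_I$. Its component of degree $u-u'$ is $x^{u-u'}x^{\lceil u'-u\rceil}O$. Comparing with (i), we obtain a Morita equivalence between $\Omega\otimes O$-modules and graded $\tilde O$-modules, under which the $V_u$ correspond to the graded free modules of rank one.

Suppose that $M$ is $O$-free. The components of the corresponding graded module $\tilde M$ are the $\Hom(V_u,M)$. These are direct summands of $M$ over $O$, so $\tilde M$ is $O$-free. By the Auslander--Buchsbaum formula, it is $\tilde O$-free. The maximal ideal of $\tilde O$ is homogeneous, so Nakayama's lemma provides a homogeneous basis. Hence $M$ is projective.

(iii) Write $\gamma\tau_0=\tau_0g$ with $g\in\Gamma$. Then $g$ stabilizes $\tau_0^{-1}(\p_IO)$ and each $\tau_0^{-1}(x_iO)$ with $i\in I$. Modulo $\Z^I$, the vector $h=\theta_g(\tau_0)$ is therefore $(\chi_i(g))_{i\in I}$, and it lies in $H_I$. The map $\mathrm{id}\otimes\gamma$ carries $V_u$ semilinearly onto $\bigoplus_w(B_{u-w}\otimes O)\varepsilon_{\tau_0g}$. Right multiplication by the monomial $\varepsilon_{\tau_0}z_g$, which has weight $h$, maps $V_{u-h}$ isomorphically onto this module.
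\end{proof}

The \emph{type} of a projective $\Omega$-module $P$ is the function $m_P:\Xi\to\Z_{\ge0}$ determined by $P\otimes R^\sh\cong\bigoplus_uV_u^{m_P(u)}$. Over $R^\sh_{\p_I}$, the multiplicities are given by $(m_P)_I$.

\begin{lem}\label{LM:types}
Let $P$ and $Q$ be projective $\Omega$-modules.
\begin{enumerate}
\item[(i)] If $P\ne0$, then $\End_\Omega(P)^{\mathrm{op}}$ is a parahoric order in an algebra of class $\alpha$ and degree $|m_P|$.
\item[(ii)] If $m_P\ge m_Q$, then $Q$ is a direct summand of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The generic fiber is Morita equivalent to $B$. By Lemma~\ref{LM:Omega}(i), the base change to $R^\sh$ is the standard order of $m_P$.

(ii) Let $J=\Jac(\Omega)$. Since $P\otimes R^\sh$ surjects onto $Q\otimes R^\sh$, each isotypic component of the semisimple module $P/JP$ has dimension at least that of the corresponding component of $Q/JQ$. Thus there is a surjection $P/JP\to Q/JQ$. It lifts to a surjection $P\to Q$, which splits.
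\end{proof}

\subsection{Proof of Theorem~\ref{TH:positive}}

The use of a finite resolution follows the known case $n=0$; see \cite{AW2,Oj}. Let $\alpha=[\Delta]$ and $d=\deg\Delta$. Choose an $\Omega$-lattice $M$ in a simple $\Omega\otimes F$-module. Replacing $M$ with its bidual, we may assume that it is reflexive over $R$. A high syzygy of $M$ over $\Omega$ is $R$-free, hence projective by Lemma~\ref{LM:Omega}(ii) and faithfully flat descent. So $M$ has a finite projective resolution. Let $P$ and $Q$ be the sums of its even and odd terms. Comparing ranks gives
\begin{equation}\label{EQ:rank}
|m_P|-|m_Q|=d .
\end{equation}

(i) By Lemma~\ref{LM:types}(i) and \eqref{EQ:rank}, the numbers $|m_Q|/d$ and $|m_P|/d$ are consecutive integers. Every large $r$ is a non-negative integral combination of them. Apply Lemma~\ref{LM:types}(i) to the corresponding sum of copies of $P$ and $Q$.

(ii) Suppose that $n\le2$, and let $\p=\p_{[n]}$. Since $\dim R_\p\le2$, the reflexive module $M_\p$ is free over $R_\p$. By Lemma~\ref{LM:Omega}(ii), the resolution splits over $R_\p^\sh$, and so $m_P\ge m_Q$. Lemma~\ref{LM:types}(ii) gives $P\cong Q\oplus P'$ with $|m_{P'}|=d$. Then $\End_\Omega(P')^{\mathrm{op}}$ is a parahoric order in $\Delta$.

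Suppose now that $R$ is henselian, so that indecomposable projective $\Omega$-modules have simple tops. Choose a nonzero projective module $P_0$ with $|m_{P_0}|$ minimal. By Lemma~\ref{LM:Omega}(i), the lattices $\Omega(u)P_0$ are projective, and their types are the translates of $m_{P_0}$. They are indecomposable by minimality, and the supports of their types cover $\Xi$.

If $P'$ is any indecomposable projective module, then the support of $m_{P'}$ meets one of these supports. The tops of $P'$ and of some $\Omega(u)P_0$ thus have a common composition factor over the separable closure of the residue field. Being simple, they are isomorphic, and $P'\cong\Omega(u)P_0$. It follows that $|m_{P_0}|$ divides $|m_P|$ and $|m_Q|$, hence $d$. Therefore $\End_\Omega(P_0)^{\mathrm{op}}$ is a parahoric order in $\Delta$. \qed

\subsection{Proof of Theorem~\ref{TH:criterion}}

We treat the three nontrivial implications separately.

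\begin{lem}\label{LM:torus}
Let $G$ be a reductive $F$-group with a model of full rank. After a neutral extension, $G$ has a maximal torus whose minimal splitting field is the fraction field of a finite \'etale $R$-algebra.
\end{lem}

\begin{proof}
The reductive rank of the fibers of the model is lower semicontinuous \cite[XII, 1.7]{SGA3}. It takes the same value at the closed and generic points, so it is constant. For a smooth affine group scheme of constant reductive rank, the functor of maximal tori is represented by a smooth scheme \cite[XII, 1.10]{SGA3}. Its geometric fibers are nonempty and connected, because maximal tori are conjugate under the identity component. A local ring $R'$ at a point of its closed fiber is therefore a neutral extension, and the model has a maximal torus over $R'$. Since $R'$ is normal, this torus is split by a finite \'etale cover \cite[X, 5.16]{SGA3}. The minimal splitting field corresponds to a subcover.
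\end{proof}

\begin{lem}\label{LM:array}
If an admissible class $\alpha$ is split by a finite \'etale $R$-algebra $S$ of rank $N$, then $N\in\cN(\alpha)$.
\end{lem}

\begin{proof}
Base all fundamental groups at a geometric closed point of $\Spec R$, and let $\Sigma$ be the fiber of $\Spec S$ over that point. The groups $\pi_1(R_I)$ act on $\Sigma$ compatibly. As $S$ splits $\alpha$, the residue $\chi_i$ dies on every connected component of $\Spec S/x_iS$. In other words, $\chi_i$ vanishes on the stabilizer in $\pi_1(R_{\{i\}})$ of every point of $\Sigma$. Working orbit by orbit, we can therefore choose $t_i:\Sigma\to\Q/\Z$ with
\[
t_i(g\sigma)=t_i(\sigma)+\chi_i(g)\qquad(g\in\pi_1(R_{\{i\}}),\ \sigma\in\Sigma).
\]
Consider the array with rows $(t_1(\sigma),\dots,t_n(\sigma))$, for $\sigma\in\Sigma$. An element $g\in\pi_1(R_I)$ permutes $\Sigma$ and translates the $I$-coordinates by $(\chi_i(g))_{i\in I}$. So the array is balanced.
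\end{proof}

The next construction is an integral form of generic index reduction (compare \cite{SV}). Balancedness is what keeps the ramification data intact.

\begin{prp}\label{PR:realize}
Let $m$ be a balanced array supported on $\Xi$. There are a neutral extension $R'$, essentially smooth over $R$ and of the same dimension, and a projective $\Omega\otimes R'$-module $P$ with $|m_P|=|m|$.
\end{prp}

\begin{proof}
Put $C=\End_\Omega(\Omega^r)$, which is a finite free $R$-algebra. For $r$ large, there is an idempotent $\varepsilon\in C\otimes R^\sh$ whose image is isomorphic to $\bigoplus_uV_u^{m(u)}$. Let $Z$ be the affine $R$-scheme of idempotents of $C$.

Idempotents lift modulo nilpotent ideals, and two lifts are conjugate by a unit congruent to $1$. Hence $Z$ is smooth over $R$, and the orbit maps for the conjugation action of $\GL_1(C)$ are smooth. The fibers of $\GL_1(C)$ are open in affine spaces, so the connected components of a geometric fiber of $Z$ are exactly the orbits. The orbit of $\varepsilon$ is an open subscheme $Y\subseteq Z_{R^\sh}$ with geometrically irreducible fibers.

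Let $y$ be the generic point of the closed fiber of $Y$, let $z$ be its image in $Z$, and put $R'=\mathcal O_{Z,z}$. This ring is essentially smooth over $R$, and $\dim R'=\dim R$. The image $P$ of the tautological idempotent satisfies $|m_P|=|m|$, as one sees by comparing ranks over $\mathcal O_{Y,y}$.

It remains to show that $F_I$ is algebraically closed in $F'_I$. The ideal $\p_IR^\sh$ is prime, and $R'\to\mathcal O_{Y,y}$ is flat. Hence the generic point of $\Spec R'/\p_IR'$ is the image of the generic point of the fiber of $Y$ over $\p_IR^\sh$. Thus $F'_I$ is the function field of the component of $Z_{F_I}$ containing the point $\bar\varepsilon\in Z(F_I^{\mathrm{sep}})$ obtained from $\varepsilon$ via $R^\sh\to O:=R^\sh_{\p_I}$.

Over $O$, the image of $\varepsilon$ has multiplicities $m_I$. Let $\gamma\in\operatorname{Gal}(F_I^{\mathrm{sep}}/F_I)$. By Lemma~\ref{LM:Omega}(iii), the multiplicities for $\gamma(\varepsilon)$ are an $H_I$-translate of $m_I$, and so they equal $m_I$. The images of $\varepsilon$ and $\gamma(\varepsilon)$ are therefore isomorphic. By the Krull--Schmidt theorem, so are their kernels, and the two idempotents are conjugate. Hence the geometric component containing $\bar\varepsilon$ is Galois stable. This means that $F'_I$ is the function field of a smooth geometrically connected $F_I$-variety, as required.
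\end{proof}

We can now prove Theorem~\ref{TH:criterion}. We observed (b)$\Rightarrow$(c) at the beginning of the section.

For (c)$\Rightarrow$(d), apply Lemma~\ref{LM:torus}. The resulting maximal torus corresponds to an \'etale subalgebra $K\subseteq A$ of dimension $N$, which is split by the splitting field of the torus. The integral closure of $R$ in $K$ is thus finite \'etale of rank $N$, and it splits $A$.

The implication (d)$\Rightarrow$(a) is Lemma~\ref{LM:array}, because neutral extensions preserve $\cN(\alpha)$.

Finally, any semigroup of positive integers is finitely generated. Choose finitely many balanced arrays whose sizes generate $\cN(\alpha)$, and choose $e$ so that they are all supported on $\Xi$. The construction of $\Omega$ commutes with neutral extensions, so we may apply Proposition~\ref{PR:realize} to these arrays in turn. Over the resulting ring $R'$, direct sums of the modules obtained realize every $N\in\cN(\alpha)$ as some $|m_P|$. Lemma~\ref{LM:types}(i) now gives (a)$\Rightarrow$(b), with the same $R'$ for all $N$.

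The index of $\alpha_{F'}$ therefore divides every element of $\cN(\alpha)$. Conversely, all its large multiples lie in $\cN(\alpha)$, by Theorem~\ref{TH:positive}(i) and (b)$\Rightarrow$(a). Hence it equals $\gcd\cN(\alpha)$. \qed

\section{Counterexamples}\label{sec:counter}

We first show that the symmetries required of a balanced array can be prescribed. Fix $q\ge2$. A \emph{constraint} is a pair $(J,h)$ with $J\subsetneq[n]$ and $h\in(\frac1q\Z/\Z)^J$. An array $m$ \emph{satisfies} it if $m_J$ is invariant under translation by $h$.

\begin{prp}\label{PR:universal}
Let $\mathcal C$ be a set of constraints, and let $\cN$ be the set of numbers of rows of arrays satisfying $\mathcal C$. There are a regular local ring $R$, essentially of finite type over $\C$ and with regular system of parameters $x_1,\dots,x_n$, and a central division $F$-algebra $\Delta$ with admissible class, such that
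\[
\cN([\Delta])=\cN\qquad\text{and}\qquad\deg\Delta=\gcd\cN .
\]
If $r\deg\Delta\in\cN$, then $\M_r(\Delta)$ contains a parahoric order. Otherwise, none of $\GL_r(\Delta)$, $\SL_r(\Delta)$, $\PGL_r(\Delta)$ has a model of full rank.
\end{prp}

\begin{proof}
Let $R_0$ be the localization of $\C[x_1,\dots,x_n]$ at the origin. Choose distinct scalars $\lambda_\kappa\in\C^\times$, for $\kappa=(J,h)\in\mathcal C$, and put
\[
a_\kappa=1+\lambda_\kappa\prod_{j\notin J}x_j\in R_0^\times,\qquad b_\kappa=\prod_{i\in J}x_i^{qh_i},
\]
where $h_i$ is lifted to $[0,1)$. Let $\psi_\kappa:\pi_1(R_0)\to\frac1q\Z/\Z$ be the Kummer character of $a_\kappa$. Let $\alpha$ be the sum of the classes of the cyclic algebras $(\psi_\kappa,b_\kappa)$. It is admissible, and $\chi_i$ is the restriction of $\sum_{\kappa:\,i\in J}qh_i\,\psi_\kappa$.

Modulo $\p_I$, we have $a_\kappa=1$ unless $I\subseteq J$. The remaining $a_\kappa$ are pairwise non-associate irreducible polynomials. By Kummer theory, their characters jointly map onto a product of copies of $\frac1q\Z/\Z$. Hence $H_I$ is generated by the restrictions $h|_I$, for $(J,h)\in\mathcal C$ with $I\subseteq J$. An array is thus balanced if and only if it satisfies $\mathcal C$.

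Take for $R$ the neutral extension of $R_0$ given by the last part of Theorem~\ref{TH:criterion}, and for $\Delta$ the division algebra in the class $\alpha_F$. All the assertions follow from that theorem.
\end{proof}

For $n\ge3$, we use two sets of constraints:
\begin{align*}
\mathcal C_1&=\big\{(\{i,j\},(\tfrac1q,-\tfrac1q)):i<j\big\}&&(q\ge3),\\
\mathcal C_2&=\big\{(\{i,j\},h):i<j,\ h\in(\tfrac1q\Z/\Z)^2\big\}&&(q\ge2).
\end{align*}
Let $\cN_1$ and $\cN_2$ be the corresponding semigroups. The first set is modelled on Saltman's chilly loops on surfaces \cite{Sa}. The next lemma adapts two standard tools of design theory, namely signed arrays \cite{RS} and Rao's bound \cite[Chapter~2]{HSS}.

\begin{lem}\label{LM:gcd}
For $k=1,2$, we have $\gcd\cN_k=q^k$ and $\min\cN_k>n$.
\end{lem}

\begin{proof}
Let $H\subseteq(\frac1q\Z/\Z)^2$ be the group generated by the translations that $\mathcal C_k$ attaches to a pair. It has order $q^k$, so $q^k$ divides every element of $\cN_k$.

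For $|J|=2$, let $\mu_J$ be the indicator function of $H$. The push-forwards of these functions to smaller sets $J$ are independent of the pair used, and we also denote them by $\mu_J$. View each $\mu_J$ as a function on $(\frac1q\Z/\Z)^n$, supported where the coordinates outside $J$ are zero. Put
\[
\mu=\sum_{|J|=2}\mu_J-(n-2)\sum_{|J|=1}\mu_J+\binom{n-1}2\mu_\emptyset .
\]
In the push-forward of $\mu$ to a pair $\{i,j\}$, the terms $\mu_{\{i\}}$ and $\mu_{\{j\}}$ cancel. The coefficient of $\mu_\emptyset$ is $\binom{n-2}2-(n-2)^2+\binom{n-1}2=0$. So this push-forward is $\mu_{\{i,j\}}$, and $|\mu|=q^k$.

For a large integer $t$, both $\mu+t$ and the constant function $1$ on $(\frac1q\Z/\Z)^n$ are arrays satisfying $\mathcal C_k$. They have $q^k+tq^n$ and $q^n$ rows, respectively. Hence $\gcd\cN_k=q^k$.

Now let $s_1,\dots,s_N$ satisfy $\mathcal C_k$, and put $f_i=(\exp(2\pi\sqrt{-1}\,s_{a,i}))_a\in\C^N$. The group $H$ contains an element with distinct coordinates. By invariance under that element, the hermitian product $\langle f_i,f_j\rangle$, for $i\ne j$, equals its own multiple by a nontrivial root of unity. It is therefore zero. In the same way, each $f_i$ is orthogonal to $(1,\dots,1)$. Thus $N\ge n+1$.
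\end{proof}

\begin{thm}\label{TH:three}
For every $q\ge3$, there are a regular local ring $R$, essentially of finite type over $\C$ and with regular system of parameters $x_1,x_2,x_3$, and a central division $F$-algebra $\Delta$ of degree $q$ with admissible class, such that:
\begin{enumerate}
\item[(i)] none of $\GL_1(\Delta)$, $\SL_1(\Delta)$, $\PGL_1(\Delta)$ has a model of full rank, and in particular $\Delta$ contains no parahoric order;
\item[(ii)] for every prime $\p$ of $R$, the algebra $\Delta\otimes R_\p^{\mathrm h}$ contains a parahoric order over the henselization $R_\p^{\mathrm h}$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{PR:universal} to $\mathcal C_1$ with $n=3$. Then $\deg\Delta=q$ by Lemma~\ref{LM:gcd}, and (ii) follows from Theorem~\ref{TH:positive}(ii).

For (i), we must show that $q\notin\cN_1$. In an array with $q$ rows satisfying $\mathcal C_1$, each pair of columns runs through a single coset of $\langle(\frac1q,-\frac1q)\rangle$. So the sum of any two columns is constant, and hence twice the first column is constant. But the first column runs through a coset of $\frac1q\Z/\Z$, and $q\ge3$. This is a contradiction.
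\end{proof}

By Theorem~\ref{TH:positive}(ii), neither the dimension nor the number of branches can be lowered. We also see that Wedderburn's theorem, which holds for Azumaya algebras over regular local rings \cite{Oj}, fails for parahoric orders.

\begin{cor}\label{CR:Wedderburn}
With $R$ and $\Delta$ as in Theorem~\ref{TH:three}, there are $r>1$ and a parahoric order $\Lambda\subseteq\M_r(\Delta)$ whose only idempotents are $0$ and $1$.
\end{cor}

\begin{proof}
By Theorem~\ref{TH:positive}(i), there is a least $r$ such that $\M_r(\Delta)$ contains a parahoric order $\Lambda$, and $r>1$. Over $R^\sh$, a nonzero idempotent $\varepsilon\in\Lambda$ is conjugate to a diagonal one, by the Krull--Schmidt theorem. So $\varepsilon\Lambda\varepsilon$ is parahoric, and minimality forces $\varepsilon=1$.
\end{proof}

\begin{thm}\label{TH:planes}
Let $q\ge2$ and $r\ge1$. For each of the following statements, there are a regular local ring $R$, essentially of finite type over $\C$, and a central division $F$-algebra $\Delta$ with admissible class for which it holds.
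\begin{enumerate}
\item[(i)] $\deg\Delta=q^2$, and $\SL_1(\Delta)$ has a model of full rank if and only if there is a projective plane of order $q$.
\item[(ii)] $\deg\Delta=4$, and $\SL_r(\Delta)$ has a model of full rank if and only if there is a Hadamard matrix of order $4r$.
\end{enumerate}
The same holds for $\GL$ and $\PGL$. When a model exists, one can be obtained from a parahoric order.
\end{thm}

\begin{proof}
An orthogonal array $\mathrm{OA}(N,n,q,2)$ is an $N\times n$ array on $q$ symbols in which every pair of columns displays all pairs of symbols equally often. Taking $\frac1q\Z/\Z$ as the set of symbols, we get an array satisfying $\mathcal C_2$. Conversely, the map $s\mapsto\lfloor qs\rfloor/q$ from $\Q/\Z$ to $\frac1q\Z/\Z$ commutes with translation by $\frac1q$. It therefore turns any array satisfying $\mathcal C_2$ into an orthogonal array. So $N\in\cN_2$ if and only if an $\mathrm{OA}(N,n,q,2)$ exists.

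An $\mathrm{OA}(q^2,q+1,q,2)$ exists if and only if there is a projective plane of order $q$. An $\mathrm{OA}(4r,4r-1,2,2)$ exists if and only if there is a Hadamard matrix of order $4r$. See \cite[Chapters~7 and~8]{HSS} for both facts. Now apply Proposition~\ref{PR:universal} and Lemma~\ref{LM:gcd} to $\mathcal C_2$, with $n=q+1$ in (i), and with two symbols and $n=4r-1$ in (ii).
\end{proof}

\section{Groups of Other Types}\label{sec:other}

In Lemma~\ref{LM:gcd}, the greatest common divisor stays fixed while the minimum grows with $n$. This lets us go beyond type $A$.

\begin{thm}\label{TH:other}
Let $\Phi$ be a root system of type $A_l$ $(l\ge2)$, $B_l$ $(l\ge3)$, $D_l$ $(l\ge4)$ or $E_6$. Then the existence question has a negative answer for some simply connected group of type $\Phi$ and some $R$ essentially of finite type over $\C$.
\end{thm}

\begin{proof}
Type $A$ is Theorem~\ref{TH:three}. In the other cases, let $n=|\operatorname{Aut}\Phi|$. Take $R$ and $\Delta$ from Proposition~\ref{PR:universal}, using $\mathcal C_1$ with $q=3$ for $E_6$, and $\mathcal C_2$ with $q=2$ for $B_l$ and $D_l$. We construct a group $G$ of type $\Phi$ which has the same splitting fields as $\Delta$ and has good reduction at all height-one primes $\p\not\ni x$.

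For $E_6$, the algebra $\Delta$ has degree $3$. The split simply connected group contains $\SL_3^3/\mu_3$, with $\mu_3$ embedded diagonally. The homomorphism $g\mapsto(1,g,(g^{\mathrm t})^{-1})$ identifies the center of $\SL_3$ with the center of the split group of type $E_6$. It thus induces a homomorphism from $\PGL_3$ to the adjoint group. Let $G$ be the twist of the split group by the image of the $\PGL_3$-torsor of $\Delta$. Its Tits class is $\pm[\Delta]$, so it has the same splitting fields as $\Delta$. It has good reduction at $\p$ because $\Delta$ contains an Azumaya $R_\p$-order.

For $B_l$ and $D_l$, the algebra $\Delta$ has degree $4$ and exponent $2$. Let $\phi$ be an Albert form of $\Delta$; see \cite[\S16]{KMRT}. This is a six-dimensional form with trivial discriminant and Clifford invariant $[\Delta]$, and it is hyperbolic exactly over the splitting fields of $\Delta$. Since $\Delta$ is unramified at $\p$, both residue forms of $\phi$ at $\p$ have even dimension and trivial discriminant. One of them has dimension at most two, and so is hyperbolic. As $R$ is factorial, we can scale $\phi$ so that it is unramified at every such $\p$. Now take for $G$ the spin group of $\phi\perp\langle1\rangle\perp\mathbb H^{l-3}$ or of $\phi\perp\mathbb H^{l-3}$, where $\mathbb H$ is the hyperbolic plane.

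In each case, $G$ satisfies the hypotheses of the existence question. Suppose that it has a model of full rank. By Lemma~\ref{LM:torus}, after a neutral extension $G$ is split by a Galois \'etale algebra whose group embeds in $\operatorname{Aut}\Phi$. This algebra splits $\Delta$ and has rank at most $n$, contradicting Lemmas~\ref{LM:array} and~\ref{LM:gcd}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The purity question \cite{CTS} asks whether a torsor over $F$ under a reductive group $R$-scheme extends to $R$, provided that it extends in codimension one. It has a positive answer for $\PGL_q$ \cite{AW2,Oj}, although its analogue over non-local regular rings fails \cite{AW1}. Its logarithmic form replaces $\Spec R$ with the root stack
\[
\mathcal X_e=\big[\Spec R[x_1^{1/e},\dots,x_n^{1/e}]\big/\mu_e^n\big].
\]
Theorem~\ref{TH:three} shows that this form is false for $\PGL_q$, for every $q\geq 3$, even though $R$ is local.

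Indeed, if $q$ divides $e$, then the classes $(\psi_\kappa,b_\kappa)$ extend to $\mathcal X_e$. So $\Delta$ extends to an Azumaya algebra at every point of codimension one. Suppose that it extends to an Azumaya algebra $\mathcal A$ on all of $\mathcal X_e$, for some $e$. Over $R^\sh$, the class of $\mathcal A$ is generically trivial. It is then trivial, because the Brauer group of a regular noetherian Deligne--Mumford stack injects into that of a dense open substack \cite[Proposition~2.5]{AM}. Thus $\mathcal A$ becomes the endomorphism algebra of a graded free module. As in the proof of Lemma~\ref{LM:Omega}(ii), its degree-zero part is a standard order. The global sections of $\mathcal A$ would then be a parahoric order in $\Delta$, which is impossible.

Root constructions along the ramification divisor therefore do not suffice to make a division algebra Azumaya, even locally and even when that divisor has strict normal crossings. For resolutions of orders by Azumaya algebras on more general stacks, see \cite{DD}.

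\medskip

Our results concern existence only. They do not decide the injectivity question of \cite{BF,BFH}, nor purity over $R$ itself. The root systems absent from Theorem~\ref{TH:other}, including $A_1$, are also left open. Finally, we do not know whether the base change in Theorem~\ref{TH:criterion} is needed for any purpose other than lowering the index.

\begin{que}
Let $A$ be a central simple $F$-algebra whose class $\alpha$ is admissible, and suppose that $\deg A\in\cN(\alpha)$. Does $A$ contain a parahoric $R$-order?
\end{que}

\end{document}
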